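\documentclass[floatfix,pra,reprint,amsmath]{revtex4-1}
\usepackage{hyperref}
\usepackage{bm}
\begin{document}

\title{Optimal Bose-Einstein-condensate production in a multifrequency dipole trap: Removal of hyperfine pumping and exact solution for the evaporation ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an optimal strategy for evaporating $^{87}$Rb in a crossed dipole trap formed by a multifrequency laser. Within the standard kinetic model, a unique power ramp with no adjustable parameter maximizes the atom number at the onset of condensation. It is obtained by quadrature when power-dependent two-body loss dominates. We also calculate the hyperfine pumping that enhances this loss. For a continuous laser spectrum, a sum rule shows that no choice of polarizations removes both the pumping and the heating caused by beam interference. Switching two linearly polarized beams on in alternation removes both, for any spectrum and spin state. For the trap of Lauber \emph{et al.} [Phys.\ Rev.\ A \textbf{84}, 043641 (2011)], the predicted pump rate falls from $0.8\,\mathrm{s}^{-1}$ to about $2\times10^{-3}\,\mathrm{s}^{-1}$. In the model, the combined strategy leaves strictly more atoms than any ramp with continuous beams.
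\end{abstract}
\maketitle

%***************************************
\section{Introduction}
%***************************************
Evaporation in an optical dipole trap is a standard route to a Bose-Einstein condensate (BEC) \cite{Barrett2001}. In its simplest form, two crossed beams hold the atoms and only their power is lowered. Multifrequency fiber lasers near $1\,\mu$m supply this power at low cost, but they cause strong losses of rubidium atoms.

Lauber \emph{et al.} \cite{Lauber2011} traced these losses to two-photon pumping from the $F=1$ to the $F=2$ ground state, followed by inelastic collisions. They obtained the pump rate from fits, and reached BEC by passing quickly through the high-power stage. Their rule is to make each halving of the power shorter than the atomic decay time by a constant factor, found empirically to be about 6. Hung \emph{et al.} \cite{Hung2015} later inhibited the loss by holding the atoms in a stretched $F=2$ state in a bias field, which gives up the free choice of spin state. Short-range photoassociation by the trap light was identified as a further loss channel \cite{Menegatti2013}. Mimoun \emph{et al.} \cite{Mimoun2010} saw strong heating of sodium unless the two beams had accurately orthogonal polarizations, and attributed it to a fluctuating lattice. Heating by the intensity noise of a single broadband beam was estimated in \cite{Clement2010}.

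Evaporation ramps are commonly designed for a constant ratio $\eta$ of trap depth to temperature \cite{OHara2001}. Losses have been included by numerical searches, over constant values of $\eta$ and of the trap-weakening exponent \cite{Olson2013} or over parametrized ramps \cite{Roy2016,Bayes2023}. The idea of maximizing the cooling efficiency at each instant goes back to work on magnetic traps \cite{Ketterle1996}, where a full kinetic treatment found it to be approximately optimal \cite{Sackett1997}.

In this paper, we optimize the trapping light and the ramp together. We prove that the instantaneous optimum is unique in the presence of one-, two-, and three-body loss and recoil heating. We show that it outperforms every other ramp, whatever the history of the $F=2$ population, and we replace the empirical factor 6 by a formula. We then derive the pump rate, link it to the interference heating by a sum rule, and eliminate both by alternating the beams. The underlying Raman selection rule is well known, and crossed trap beams have been used deliberately as Raman beams \cite{Fu2011}. Fast switching of trap light is also established, for avoiding light shifts \cite{Hutzler2017} and beats between tweezers \cite{Yan2022}. To our knowledge, the sum rule, the use of alternation against hyperfine pumping, and the explicit ramp are new. All of our results are theoretical.

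Section \ref{secsetup} defines the trap and the kinetic model. Section \ref{secevap} gives the evaporation sequence and proves its optimality. The light-induced losses and their removal are treated in section \ref{secloss}.

%***************************************
\section{Setup and Model}\label{secsetup}
%***************************************
Two Gaussian beams with wave vectors $\bm k_j$ and complex unit polarization vectors $\bm e_j$ cross at an angle $\theta$. Beam $j$ produces the mean light shift $-u_j(\bm r)$. Its power is multiplied by a periodic function $\chi_j(t)\geq0$ with time average $\overline{\chi_j}=1$. For \emph{continuous} beams, $\chi_j=1$. For \emph{alternating} beams, the polarizations are linear and $(\chi_1,\chi_2)$ switches between $(2,0)$ and $(0,2)$ at a frequency $\nu_m$ far above the trap frequencies. The mean total power at the atoms is $P\leq P_\mathrm{max}$.

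Numerical values refer to the trap of \cite{Lauber2011}. It has a wavelength of $1070\,$nm, a spectral width of $2\,$nm, $\theta=90^\circ$, waists $w$ of $41$ and $46\,\mu$m, and orthogonal linear polarizations. At $P=9.2\,$W, the light shifts at the center are $u_1=u_2=k_B\times232\,\mu$K and the mean trap frequency is $\bar\omega\approx2\pi\times1.2\,$kHz. The three $F=1$ sublevels are equally populated.

We describe evaporation by the usual model of a classical gas in a deep harmonic trap \cite{Luiten1996,OHara2001,Olson2013,Roy2016}. The depth $\eta k_BT$ is proportional to $P$, $\bar\omega\propto P^{1/2}$, and $\eta\geq6$. Changes of $P$ are adiabatic, and spilling and gravity are neglected. Atoms evaporate at the rate
\begin{align}
\Gamma_\mathrm{ev}=n_0\sigma_\mathrm{el}\bar v\,(\eta-4)e^{-\eta},
\end{align}
where $n_0$ is the peak density, $\sigma_\mathrm{el}$ the elastic cross section, and $\bar v=(8k_BT/\pi m)^{1/2}$. Each evaporated atom removes the energy $(g+4)k_BT$, with
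\begin{align}
g(\eta)=\eta-3-\frac{1}{\eta-4}.
\end{align}
One-, two-, and three-body losses occur at rates $\Gamma_1$, $\Gamma_2=\beta_{11}n_0/2^{3/2}$, and $\Gamma_3\propto n_0^2$. They remove $3k_BT$, $\frac94k_BT$, and $2k_BT$ per atom, respectively \cite{Bourgain2013}. The coefficient $\beta_{11}(P)$ for two $F=1$ atoms may be any finite sum of powers $P^b$, $b\geq0$, with positive coefficients. Spontaneous scattering heats each atom at a rate $Q_\mathrm{sp}\propto P$, and we write $\Gamma_\mathrm{sp}=Q_\mathrm{sp}/k_BT$.

The multifrequency light adds two excess terms. One is a heating rate $Q_x\geq0$. The other is the loss caused by a fraction $f$ of atoms in $F=2$. Adding the two rate equations of \cite{Lauber2011} gives $\Gamma_x=(\beta_\mathrm{eff}-\beta_{11})n_0/2^{3/2}$, with
\begin{align}
\beta_\mathrm{eff}=\beta_{11}(1-f)^2+2\beta_{12}f(1-f)+\beta_{22}f^2.
\label{eqbeta}
\end{align}
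The measured $\beta_{12}$ and $\beta_{22}$ exceed $\beta_{11}$, so $\Gamma_x>0$ whenever $f>0$.

For a total energy $3Nk_BT$, the balance of atoms and energy reads
\begin{align}
\begin{split}
\frac{\dot N}{N}&=-\Gamma_\mathrm{ev}-\Gamma_1-\Gamma_2-\Gamma_3-\Gamma_x,\\
\frac{\dot T}{T}&=\frac{\dot{\bar\omega}}{\bar\omega}-\frac{g+1}{3}\Gamma_\mathrm{ev}+\frac{\Gamma_2+\Gamma_x}{4}\\
&\quad+\frac{\Gamma_3+\Gamma_\mathrm{sp}}{3}+\frac{Q_x}{3k_BT}.
\end{split}
\label{eqmodel}
\end{align}
The phase space density $\rho=N(\hbar\bar\omega/k_BT)^3$ therefore obeys
\begin{align}
\begin{split}
\frac{\dot\rho}{\rho}&=g\Gamma_\mathrm{ev}-\Gamma_1-\tfrac74(\Gamma_2+\Gamma_x)\\
&\quad-2\Gamma_3-\Gamma_\mathrm{sp}-\frac{Q_x}{k_BT}.
\end{split}
\label{eqrho}
\end{align}
Starting from $(N_0,\rho_0)$, we want the largest atom number $N_c$ at a prescribed value $\rho_c$ that marks the onset of degeneracy. This also maximizes the overall efficiency $\ln(\rho_c/\rho_0)/\ln(N_0/N_c)$.

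%***************************************
\section{Evaporation Sequence and Proof of Optimality}\label{secevap}
%***************************************
For a given state $(N,\rho)$, choosing $P$ is the same as choosing $\eta$. The definitions of $\rho$ and $\eta$ give
\begin{align}
P\propto\eta^2\Big(\frac N\rho\Big)^{2/3},\quad
T\propto\eta\Big(\frac N\rho\Big)^{2/3},\quad
n_0\propto\eta^{3/2}N.
\label{eqscale}
\end{align}
The allowed range is $6\leq\eta\leq\eta_\mathrm{max}$, where $\eta_\mathrm{max}\propto(\rho/N)^{1/3}$ corresponds to $P_\mathrm{max}$. At fixed $(N,\rho)$ we have $\Gamma_\mathrm{ev}\propto\eta^2(\eta-4)e^{-\eta}$.

Each remaining process, apart from the excess terms, has a rate $\Gamma_i\propto\eta^{\alpha_i}$. It lowers $\ln\rho$ at the rate $c_i\Gamma_i$ and $\ln N$ at the rate $d_i\Gamma_i$, with the following constants:
\begin{center}
\begin{tabular}{lccc}
\hline
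process & $\alpha_i$ & $c_i$ & $d_i$\\
\hline
one-body loss & $0$ & $1$ & $1$\\
two-body loss, term $P^b$\quad & $3/2+2b$ & $7/4$ & $1$\\
three-body loss & $3$ & $2$ & $1$\\
recoil heating & $1$ & $1$ & $0$\\
\hline
\end{tabular}
\end{center}
Without excess terms, the instantaneous efficiency $-d\ln\rho/d\ln N$ is
\begin{align}
\gamma(\eta)=\frac{g\Gamma_\mathrm{ev}-\sum_ic_i\Gamma_i}{\Gamma_\mathrm{ev}+\sum_id_i\Gamma_i}.
\label{eqgamma}
\end{align}
Let $\gamma_*(N,\rho)$ be its maximum over the allowed range.

Our sequence has $\Gamma_x=Q_x=0$ and keeps $\gamma=\gamma_*$ at all times. We assume that it reaches $\rho_c$ with $\gamma_*>0$ along the way. It then has two properties.

(i) The maximum is attained at a single value $\eta_*$. This is the allowed solution with $\gamma>0$ of
\begin{align}
\gamma(\eta)=g-\frac{g'}{h},\qquad h=1-\frac1{\eta-4}+\frac{\bar\alpha-2}{\eta},
\label{eqopt}
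\end{align}
or an end point of the range if there is no such solution. Primes denote derivatives with respect to $\eta$, and $\bar\alpha$ is the mean of the $\alpha_i$ with weights $(c_i+\gamma d_i)\Gamma_i$.

(ii) No allowed ramp, monotonic or not, gives a larger $N_c$ for any functions $\Gamma_x(t)\geq0$ and $Q_x(t)\geq0$. Equality requires $\eta=\eta_*$ and $\Gamma_x=Q_x=0$ at almost all times.

To prove (i), fix a number $\gamma_0>0$. By Eq.~(\ref{eqgamma}), $\gamma<\gamma_0$ wherever $g\leq\gamma_0$. On the interval where $g>\gamma_0$, the difference $\gamma-\gamma_0$ has the sign of
\begin{align}
\Phi=\ln(g-\gamma_0)-\ln\sum_i(c_i+\gamma_0d_i)\frac{\Gamma_i}{\Gamma_\mathrm{ev}}.
\end{align}
We show that $\Phi$ is strictly concave in $z=\ln\eta$. The $z$ derivative of the first term is
\begin{align}
\frac{\eta g'}{g-\gamma_0}=\frac{1+(\eta-4)^{-2}}{1-(3+\gamma_0)/\eta-1/[\eta(\eta-4)]}.
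\label{eqconcave}
\end{align}
It decreases strictly, because the numerator decreases and the positive denominator increases. In the second term, each function
\begin{align}
\ln\frac{\Gamma_i}{\Gamma_\mathrm{ev}}=\mathrm{const}+(\alpha_i-2)z+e^z-\ln(e^z-4)
\end{align}
is convex. A sum of log-convex functions is log-convex, which establishes the concavity of $\Phi$.

For $\gamma_0=\gamma_*$ we have $\Phi\leq0$ on the allowed range, and the zeros of $\Phi$ are the maximizers. Two zeros would force $\Phi>0$ between them, so $\eta_*$ is unique. At an interior maximum $\Phi'=g'/(g-\gamma_0)-h$ vanishes, which is Eq.~(\ref{eqopt}). Conversely, a solution of Eq.~(\ref{eqopt}) has $\Phi=\Phi'=0$ for $\gamma_0=\gamma(\eta)$, and is the global maximum by concavity. Uniqueness also makes $\eta_*$ continuous in $(N,\rho)$. After an initial adiabatic adjustment of the power, the ramp is therefore continuous.

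To prove (ii), we put the argument of \cite{Ketterle1996} in the form of a differential inequality, which can accommodate the excess terms. Along any ramp $\ell=\ln(N_0/N)$ increases strictly, so it can replace time. For $y=\ln\rho$, Eqs.~(\ref{eqmodel}) and (\ref{eqrho}) give
\begin{align}
\frac{dy}{d\ell}\leq G(\ell,y)\equiv\max(\gamma_*,0).
\label{eqineq}
\end{align}
This is immediate if $\dot\rho\leq0$. If $\dot\rho>0$, deleting $\Gamma_x$ and $Q_x$ can only raise $\dot y$ and lower $\dot\ell$, and their ratio then becomes $\gamma(\eta)\leq\gamma_*$. The function $G$ is locally Lipschitz, since $\gamma_*$ is the maximum of a smooth function over an interval with smooth end points.

Our sequence follows the solution $y_*(\ell)$ of $dy_*/d\ell=G(\ell,y_*)$. It remains allowed because $\rho/N$, and hence $\eta_\mathrm{max}$, grows. Let it reach $\rho_c$ at $\ell_*$, and suppose that another ramp does so at $\ell_1\leq\ell_*$. On $[0,\ell_1]$, the difference $\Delta=y_*-y$ obeys $d\Delta/d\ell=J\Delta+\delta$. Here $J$ is the bounded difference quotient of $G$ between the two trajectories, and $\delta=G(\ell,y)-dy/d\ell\geq0$. Since $\Delta(0)=0$,
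\begin{align}
\Delta(\ell_1)=\int_0^{\ell_1}\!\delta(\ell)\exp\Big[\int_\ell^{\ell_1}\!J(x)\,dx\Big]d\ell\geq0.
\end{align}
But $y_*$ increases strictly, so $\Delta(\ell_1)=y_*(\ell_1)-\ln\rho_c$ is negative unless $\ell_1=\ell_*$. Hence $\ell_1=\ell_*$ and $\delta=0$ almost everywhere, and the two trajectories coincide. Equality in Eq.~(\ref{eqineq}) with $G>0$ then requires $\Gamma_x=Q_x=0$ and $\eta=\eta_*$. This completes the proof.

The sequence becomes explicit when two-body loss dominates, as it does in \cite{Lauber2011}. We keep only a term $\beta_{11}\propto P^b$, so that $\bar\alpha=3/2+2b$, and take $\eta_*$ inside the allowed range. Let $\phi=\Gamma_2/(\Gamma_\mathrm{ev}+\Gamma_2)$ be the inelastic share of the atom loss. Then $\gamma=g-(g+\frac74)\phi$, and Eq.~(\ref{eqopt}) becomes
\begin{align}
\phi=\frac{g'}{(g+\frac74)h}.
\label{eqphi}
\end{align}
Inserting the two rates turns this into a rule for setting the power,
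\begin{align}
\frac{\beta_{11}(P)}{\sigma_\mathrm{el}\bar v}=R(\eta)\equiv2^{3/2}(\eta-4)e^{-\eta}\frac{\phi}{1-\phi}.
\label{eqR}
\end{align}
By Eq.~(\ref{eqscale}), it follows that
\begin{align}
\eta^{1/2-2b}R(\eta)\propto(N/\rho)^{(2b-1)/3}
\label{eqpath}
\end{align}
along the sequence. The logarithmic derivative of the left side is $-\Lambda$, where $\Lambda=h-\phi'/[\phi(1-\phi)]$. Now $\phi$ is the decreasing function (\ref{eqconcave}), taken at $\gamma_0=-7/4$, divided by the positive increasing function $\eta h$. Thus $\phi'<0$ and $\Lambda>h>0$.

Equation (\ref{eqpath}) shows that a constant $\eta$ is optimal only for $b=1/2$. For $b>1/2$ the optimal $\eta$ rises during evaporation, and for $b<1/2$ it falls. With $d\ln(\rho/N)=(1+\gamma_*)\,d\ell$, we obtain for $b\neq1/2$
\begin{align}
\ln\frac{N_0}{N}=\frac{3}{2b-1}\int_{\eta_0}^{\eta}\frac{\Lambda\,d\eta}{1+g-g'/h},
\label{eqquad}
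\end{align}
where $\eta_0$ is the initial value of $\eta_*$. The integrand is a rational function. Equations (\ref{eqpath}) and (\ref{eqscale}) then give $\rho$ and $P$, and the time follows from $dt=\tau\,d\ell$, with the decay time $\tau=1/(\Gamma_\mathrm{ev}+\Gamma_2)$.

We can now calculate the factor that had to be tuned in \cite{Lauber2011}. The local halving time of the power is $\tau_\mathrm{ramp}=P\ln2/|\dot P|$. From $d\ln P=2\,d\eta/\eta-\frac23\,d\ln(\rho/N)$ we find
\begin{align}
\frac{\tau}{\tau_\mathrm{ramp}}=\frac{2(1+\gamma_*)}{3\ln2}\left(1-\frac{2b-1}{\eta\Lambda}\right).
\label{eqratio}
\end{align}
Table \ref{tab} evaluates these formulas for loss linear in the intensity. The ratio has the size of the empirical value. The comparison is only approximate, since the measured decay times come from fits to entire decay curves. The optimal ratio is not constant, however. Over a 200-fold reduction of the power, both $\eta_*$ and $\tau/\tau_\mathrm{ramp}$ rise by about 2.5. By property (ii), every ramp with a constant ratio or a constant $\eta$ is strictly worse in this case.

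\begin{table}
\caption{\label{tab}Optimal evaporation for $\beta_{11}\propto P$, from Eqs.~(\ref{eqopt}), (\ref{eqphi}), (\ref{eqR}), and (\ref{eqratio}). The last column is the sensitivity in Eq.~(\ref{eqgain}).}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\beta_{11}/\sigma_\mathrm{el}\bar v$ & $\eta_*$ & $\phi$ & $\gamma_*$ & $\tau/\tau_\mathrm{ramp}$ & $(1-\phi)g'/h$\\
\hline
$2.3\times10^{-3}$ & 7 & 0.233 & 2.41 & 2.9 & 0.97\\
$8.0\times10^{-4}$ & 8 & 0.174 & 3.62 & 4.0 & 0.94\\
$2.9\times10^{-4}$ & 9 & 0.142 & 4.72 & 5.0 & 0.92\\
$1.1\times10^{-4}$ & 10 & 0.122 & 5.79 & 6.0 & 0.92\\
$4.0\times10^{-5}$ & 11 & 0.107 & 6.83 & 6.9 & 0.92\\
\end{tabular}
\end{ruledtabular}
\end{table}

%***************************************
\section{Analysis of Light-Induced Losses and their Removal}\label{secloss}
%***************************************
The optimum requires both excess terms to vanish, so we now calculate them. For detunings much larger than the hyperfine splittings, the light acts on the ground state through a scalar and a vector term \cite{Grimm2000,LeKien2013},
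\begin{align}
H=-\bm E^*\!\cdot\bm E-i\epsilon\,(\bm E^*\!\times\bm E)\cdot\bm\sigma.
\label{eqH}
\end{align}
Here $\bm\sigma$ are the Pauli matrices of the valence electron, and the scaled field is
\begin{align}
\bm E=\sum_{j=1,2}\sqrt{\chi_ju_j}\;a_j(t)\,\bm e_j\,e^{i\bm k_j\cdot\bm r},
\end{align}
with fluctuating amplitudes normalized to $\langle|a_j|^2\rangle=1$. Keeping the two $D$ lines and their counter-rotating terms gives
\begin{align}
|\epsilon|=\frac{\nu_L(W_1-W_2)}{\nu_1W_1+2\nu_2W_2},\qquad W_n=\frac1{\nu_n^2-\nu_L^2}.
\end{align}
The line frequencies $\nu_1=377.11\,$THz and $\nu_2=384.23\,$THz and the laser frequency $\nu_L=280.18\,$THz yield $\epsilon^2=4.1\times10^{-4}$.

We model the many laser modes as circular Gaussian noise. Both beams have the same normalized spectrum $S(\nu)$, taken to be smooth on the scale of the hyperfine splitting $\nu_\mathrm{hf}=6.8\,$GHz. They may be independent or derived from one laser. Any mean interference term is moved off resonance by the usual acousto-optic frequency offset. The coherence time is
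\begin{align}
\tau_c=\int S^2(\nu)\,d\nu=\sqrt{\frac{2\ln2}{\pi}}\,\frac1{\Delta\nu}=1.27\,\mathrm{ps}
\end{align}
for a Gaussian line of full width $\Delta\nu=524\,$GHz.

The fluctuating part of Eq.~(\ref{eqH}) is
\begin{align}
\begin{split}
\delta H&=-\sum_{j,l}\sqrt{\chi_j\chi_lu_ju_l}\;\xi_{jl}(t)\,M_{jl}\,e^{i(\bm k_l-\bm k_j)\cdot\bm r},\\
M_{jl}&=\bm e_j^*\!\cdot\bm e_l+i\epsilon\,(\bm e_j^*\!\times\bm e_l)\cdot\bm\sigma,
\end{split}
\end{align}
where $\xi_{jl}=a_j^*a_l-\langle a_j^*a_l\rangle$. By the Gaussian moment theorem,
\begin{align}
\langle\xi_{jl}(t)\xi_{jl}^*(0)\rangle=\langle a_j^*(t)a_j(0)\rangle\langle a_l(t)a_l^*(0)\rangle.
\end{align}
The spectral density of $\xi_{jl}$ at a frequency $\nu'$ is thus $\int S(\nu)S(\nu+\nu')\,d\nu$. At all motional, Zeeman, and hyperfine frequencies it equals $\tau_c$, up to relative corrections of order $(\nu_\mathrm{hf}/\Delta\nu)^2$.

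Since $u_j\tau_c/\hbar\approx4\times10^{-5}$, the golden rule applies. The term $(j,l)$ drives transitions at the rate $\overline{\chi_j\chi_l}\,u_ju_l\tau_c/\hbar^2$ times the squared matrix element of $M_{jl}$. Cross terms between different momentum transfers oscillate on the scale of a wavelength and average to zero over the cloud. Only the terms $(1,1)$ and $(2,2)$ can interfere. We write the real part of their cross spectrum at $\nu_\mathrm{hf}$ as $\mu\tau_c$. The Cauchy-Schwarz inequality gives $|\mu|\leq1$, and $\mu=0$ for independent beams.

Let $\Pi_F$ project onto the level $F$. For nuclear spin $3/2$, the projection theorem gives $\Pi_1\bm\sigma\Pi_1=-\bm F/2$, so that $\sum_a\Pi_1\sigma_a\Pi_2\sigma_a\Pi_1=(3-\frac12)\Pi_1$. Rotational invariance then implies
\begin{align}
\tfrac13\,\mathrm{tr}\,(\Pi_1\sigma_a\Pi_2\sigma_{a'})=\tfrac56\,\delta_{aa'}.
\end{align}
We also use $|\bm e_1^*\times\bm e_2|^2=1-|\bm e_1\cdot\bm e_2|^2$, and define the real vectors $\bm C_j=i\bm e_j^*\times\bm e_j$. These lie along the beams and vanish for linear polarization. The rate of pumping from $F=1$ to $F=2$ is then
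\begin{align}
\begin{split}
p=\frac{5\epsilon^2\tau_c}{6\hbar^2}\Big[&2\,\overline{\chi_1\chi_2}\,u_1u_2\big(1-|\bm e_1\!\cdot\bm e_2|^2+\mu\,\bm C_1\!\cdot\bm C_2\big)\\
&+\sum_j\overline{\chi_j^2}\,u_j^2\,C_j^2\Big].
\end{split}
\label{eqp}
\end{align}

The scalar parts of the terms $(1,2)$ and $(2,1)$ leave the spin unchanged, but transfer the momenta $\pm\hbar(\bm k_1-\bm k_2)$ at equal rates. The Doppler contributions of the two signs cancel. On average, each event deposits $E_q=4E_r\sin^2(\theta/2)$, where $E_r=k_B\times96\,$nK is the recoil energy. The heating rate is
\begin{align}
Q_x=\frac{2\tau_c}{\hbar^2}\,\overline{\chi_1\chi_2}\,u_1u_2\,|\bm e_1^*\!\cdot\bm e_2|^2E_q.
\label{eqQ}
\end{align}
We omit the recoil from the vector parts of these terms. It is smaller by a factor of order $\epsilon^2$, can only add heat, and also carries the factor $\overline{\chi_1\chi_2}$.

The natural scales of the two effects are
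\begin{align}
p_0=\tfrac56\epsilon^2\Gamma_0,\quad Q_0=E_q\Gamma_0,\quad\Gamma_0=\frac{2u_1u_2\tau_c}{\hbar^2}.
\end{align}
Continuous beams with orthogonal linear polarizations have $p=p_0$ and $Q_x=0$. At the trap center and $9.2\,$W, we find $\Gamma_0=2.3\times10^3\,\mathrm{s}^{-1}$ and $p_0=0.80\,\mathrm{s}^{-1}$. Averaging $u_1u_2$ over a harmonically trapped cloud multiplies this by $[1+k_BT/u_1(0)]^{-3/2}$, or about $0.8$. The result is some 400 times the spontaneous Raman rate \cite{Cline1994}, which is given as $1.5\times10^{-3}\,\mathrm{s}^{-1}$ in \cite{Lauber2011}. The enhancement measured there approaches three orders of magnitude. Equation (\ref{eqp}) thus accounts for its size without a fitted parameter, and attributes it to the orthogonal polarizations chosen to suppress interference.

Parallel linear polarizations give $p=0$. They also give $Q_x=Q_0=k_B\times450\,\mu$K/s, which is 1500 times $Q_\mathrm{sp}$. A departure from orthogonality of only $1.5^\circ$ already makes $Q_x=Q_\mathrm{sp}$. This is comparable to the tolerance of $1^\circ$ reported for the sodium trap of \cite{Mimoun2010}.

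Elliptical polarizations do not resolve the conflict. We set $\chi_j=1$ in Eqs.~(\ref{eqp}) and (\ref{eqQ}) and use the identity $\bm C_1\cdot\bm C_2=|\bm e_1^*\cdot\bm e_2|^2-|\bm e_1\cdot\bm e_2|^2$. This gives the sum rule
\begin{align}
\frac p{p_0}+\frac{Q_x}{Q_0}=1+(1+\mu)\,\bm C_1\!\cdot\bm C_2+\frac{u_1^2C_1^2+u_2^2C_2^2}{2u_1u_2}.
\end{align}
The last term is at least $C_1C_2$, while $|\bm C_1\cdot\bm C_2|=C_1C_2|\cos\theta|$. Therefore
\begin{align}
\frac p{p_0}+\frac{Q_x}{Q_0}\geq1
\label{eqsum}
\end{align}
for all polarizations. This holds at any angle for independent beams, and for $60^\circ\leq\theta\leq120^\circ$ for beams from one laser. Such a trap has either $Q_x>0$ or $p>0$, and $p>0$ leads to $f>0$ and $\Gamma_x>0$. By property (ii), it falls short of the optimum for every ramp.

Alternating beams evade this bound. They have $\overline{\chi_1\chi_2}=0$ and $\bm C_j=0$, so that
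\begin{align}
p=0,\qquad Q_x=0.
\end{align}
This cancellation does not depend on our model of the laser noise. At every instant $\bm E$ is a complex number times a real vector. The vector term in Eq.~(\ref{eqH}) then vanishes as an operator, and the scalar term contains no fringes. The result therefore holds for every spin state and every spectrum, including a comb of sharp modes.

The switching leaves the trap almost unchanged. We write $\chi_{1,2}=1\pm\dot s(t)$, where $s$ is a triangular wave with zero mean and $\overline{s^2}=1/(48\nu_m^2)$. A canonical shift of the momentum by $s\,\nabla(u_1-u_2)$ removes the oscillating potential. Averaging over one period leaves the additional potential $|\nabla(u_1-u_2)|^2/(96m\nu_m^2)$. Its relative size is about $\bar\omega^2/(48\nu_m^2)$, or $2\times10^{-5}$ for $\nu_m=250\,$kHz. Two atoms at the same position receive the same momentum shift, so contact collisions are unaffected.

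Acousto-optic modulators in the two beam lines can perform the switching. Blocking each beam half of the time doubles the laser power needed for a given $P$. Steering the light from one line to the other avoids this cost in principle.

The main imperfection is residual ellipticity. For alternating beams of equal depth, Eq.~(\ref{eqp}) gives
\begin{align}
p/p_0=C_1^2+C_2^2\approx8x,
\end{align}
where $x$ is the polarization extinction ratio at the atoms. Stimulated pumping is reduced 125-fold for $x=10^{-3}$. For $x=10^{-4}$ it falls to $6\times10^{-4}\,\mathrm{s}^{-1}$, below the spontaneous rate, and the total rate is about $2\times10^{-3}\,\mathrm{s}^{-1}$.

Other corrections are smaller. Longitudinal fields at the focus contribute to $p/p_0$ at order $(kw)^{-2}\approx2\times10^{-5}$. Hyperfine corrections to Eq.~(\ref{eqH}) contribute at most at order $\nu_\mathrm{hf}^2/[\epsilon(\nu_1-\nu_L)]^2\approx10^{-5}$. The intensity noise of the individual beams heats at the rate $(\tau_c/2m)\sum_j\overline{\chi_j^2}\,|\nabla u_j|^2$, which is below $k_B\times12\,$nK/s, or $4\%$ of $Q_\mathrm{sp}$. We neglect these residuals and spontaneous pumping when we set $\Gamma_x=Q_x=0$. We also take $\beta_{11}(P)$ to be unchanged by the switching, as it is for loss linear in the intensity.

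Finally, we quantify the gain in efficiency when two-body loss dominates. Let the loss coefficient be multiplied by $K$ at fixed $(N,\rho)$. Since $\gamma$ is stationary with respect to $\eta$ and $\partial\phi/\partial\ln K=\phi(1-\phi)$, Eq.~(\ref{eqphi}) gives
\begin{align}
-\frac{d\gamma_*}{d\ln K}=(1-\phi)\frac{g'}{h}.
\label{eqgain}
\end{align}
This is slightly above $0.9$ throughout Table \ref{tab}. The approximate ratios $\beta_{11}:\beta_{12}:\beta_{22}=1:10:100$ of \cite{Lauber2011} turn Eq.~(\ref{eqbeta}) into $K=(1+9f)^2$. Removing an $F=2$ fraction of $10\%$ then raises the best instantaneous efficiency by about $1.2$. For the fraction of $21\%$ observed after two seconds at $9.2\,$W, the gain is about $2$. Both comparisons allow the pumped gas its own optimal power. They are estimates, because the measured loss coefficients have large systematic uncertainties.

%***************************************
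\section{Summary and Conclusions}
%***************************************
We have determined the optimal way to evaporate by power reduction in a crossed multifrequency dipole trap, within the standard kinetic model. The two beams should be linearly polarized and switched on in alternation, and their mean power should follow Eq.~(\ref{eqopt}). The optimal ramp is unique and needs only the collision, loss, and heating coefficients as input. For dominant two-body loss it is given by Eq.~(\ref{eqquad}), and Eq.~(\ref{eqratio}) fixes the one parameter left free in \cite{Lauber2011}.

The hyperfine pumping can be reduced to the level of spontaneous scattering without restricting the spin state. For a continuous spectrum, Eq.~(\ref{eqsum}) shows that polarization alone cannot achieve this without strong heating. A laser with well-resolved modes would have rates that depend on the positions of its beat notes, but the cancellation by alternation would be the same.

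The kinetic model does not cover the stage with $\eta<6$ just after loading, the final distortion of the trap by gravity, or the growth of the condensate. We therefore make no prediction of an absolute condensate number. A direct experimental test is to record the $F=2$ population at fixed mean power while delaying one switching waveform relative to the other. By Eq.~(\ref{eqp}), the stimulated pump rate should fall linearly from $2p_0$ for coincident pulses to nearly zero for alternating ones.

\end{document}
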